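# A short proof of Masters' theorem on surgered torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masters proved that, for certain once-punctured torus bundles, most Dehn fillings have a finite cover with infinite first homology. We give a short algebraic proof of the full theorem. A computation in a wreath product shows that the fundamental group of one explicit cyclic cover maps onto a hyperbolic triangle group or onto a free product of two finite cyclic groups.

## 1. Introduction

Let $F$ be a torus with an open disc removed, with a basepoint on $\partial F$ and $\pi_1F=\langle x,y\rangle$. The Dehn twists $D_x$ and $D_y$ act by

$$D_x:\ x\mapsto x,\ \ y\mapsto yx,\qquad\qquad D_y:\ x\mapsto yx,\ \ y\mapsto y.$$

Both fix the boundary word $\beta=yx^{-1}y^{-1}x$. Throughout, we fix an integer $m\ge4$ and a monodromy

$$h=D_x^{r_1}D_y^{s_1}\cdots D_x^{r_t}D_y^{s_t}\qquad\text{with } m\mid s_i\text{ for all } i,$$

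and we put $R=r_1+\dots+r_t$. Let $M_h$ be the mapping torus of $h$, and let $\alpha$ be the loop traced by the basepoint. For coprime integers $\mu,\lambda$, the Dehn filling $M_h(\mu,\lambda)$ has fundamental group

$$\Gamma=\langle x,y,\alpha\mid \alpha x\alpha^{-1}=h(x),\ \ \alpha y\alpha^{-1}=h(y),\ \ \alpha^\mu\beta^\lambda=1\rangle .$$

The filling is *virtually $\mathbb Z$-representable* if it has a finite cover with infinite first homology. Equivalently, a finite-index subgroup of $\Gamma$ maps onto $\mathbb Z$.

**Theorem 1** (Masters [M1, Theorem 1.3]). *The filling $M_h(\mu,\lambda)$ is virtually $\mathbb Z$-representable in the following cases.*

- **(i)** *$m\ge 6$ is even or $m=7$, for all but finitely many of the pairs $(\mu,\lambda)$ with $|\lambda|>1$.*
- **(ii)** *$m\ge5$ is odd, $m\ne7$, and $\dfrac1{|R\mu-\lambda|}+\dfrac1{|R\mu-2\lambda|}+\dfrac1{|\lambda|}<1$.*
- **(iii)** *$m=4$ and $\dfrac2{|R\mu-2\lambda|}+\dfrac1{|\lambda|}<1$.*

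### Previous work

Masters' proof extends a method of Baker [B1, B2], who had obtained earlier results of this kind. It builds covers of $F$ by cutting and pasting, lifts the monodromy and the filling curve, and then finds an invariant non-peripheral homology class. It uses finite quotients of triangle groups and of the more general groups studied by Vinberg [V]. Part (i) takes six subcases, two each for $m=6$, for $m=7$ and for even $m\ge8$.

Masters [M2] later gave a different proof of a weaker, virtually Haken, form of (iii). Agol's theorem [A], together with geometrization, now shows that every closed irreducible 3-manifold with infinite fundamental group is virtually $\mathbb Z$-representable. That result is far more general, but it rests on the work of Perelman, Kahn–Markovic, Wise and others. We use none of these results, and no lemma from [M1].

### What is new

Write

$$p=R\mu-2\lambda,\qquad \Delta(a,b,c)=\langle u,v\mid u^a=v^b=(uv)^c=1\rangle .$$

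The triangle group $\Delta(a,b,c)$ is *hyperbolic* if $abc\neq0$ and $1/|a|+1/|b|+1/|c|<1$.

Both $D_x$ and $D_y^m$ preserve the exponent sum in $y$ modulo $m$. Hence $x,\alpha\mapsto0$, $y\mapsto1$ defines a surjection $\Gamma\to\mathbb Z/m$. Let $\Gamma_m$ be its kernel.

**Theorem 2.** *The group $\Gamma_m$ maps onto:*

- **(a)** *$\Delta(p,p,\lambda)$, if $m=4$;*
- **(b)** *$\Delta(p,p+\lambda,\lambda)$, if $m\ge5$ is odd and $m\ne7$;*
- **(c)** *$\mathbb Z/d*\mathbb Z/d$, if $m\ge6$ and $d=\gcd(p,\lambda)>1$;*
- **(d)** *a hyperbolic triangle group, if $m\ge6$, $\gcd(p,\lambda)=1$, $|\lambda|>1$ and $|p|+|\lambda|\ge C_m$, where the constant $C_m$ depends only on $m$.*

Theorem 2 implies Theorem 1, and it gives (i) for every $m\ge6$. Our main contribution is the simplicity of its proof, which works directly from the presentation of $\Gamma$. There is no cutting and pasting, no search for invariant homology classes, and no appeal to Vinberg's theorem. Part (i) is proved for all $m$ at once.

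The relations (1) below are due to Masters. They are his lifting conditions I–III for permutations $\sigma_i$, rewritten in the variables $g_i=\sigma_1\cdots\sigma_i$. The solutions for $m=4,5$ are also his, and symmetric solutions in cyclic groups appear in his Cases 3b and 4b. We add two observations:

- A solution in *any* group gives a homomorphism from $\Gamma_m$ to that group.
- Solutions in cyclic groups can be concatenated, so that two generators always suffice.

### Theorem 2 implies Theorem 1

We use two classical facts, which are the only results quoted in our proof.

- A hyperbolic triangle group has a finite-index subgroup that is the fundamental group of a closed orientable surface of genus at least $2$ (see [F], or apply Selberg's lemma).
- The kernel of $\mathbb Z/d*\mathbb Z/d\to\mathbb Z/d\times\mathbb Z/d$ is free of rank $(d-1)^2$ [S, §I.1.3].

So hyperbolic triangle groups, and the groups $\mathbb Z/d*\mathbb Z/d$ with $d>1$, have finite-index subgroups mapping onto $\mathbb Z$. If $\Gamma_m$ maps onto one of these groups, the preimage of such a subgroup has finite index in $\Gamma$ and maps onto $\mathbb Z$.

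The inequalities in (iii) and (ii) say exactly that the triangle groups in (a) and (b) are hyperbolic. This proves those two parts.

For (i), let $m\ge6$ and $|\lambda|>1$. If $R=0$, then $\gcd(p,\lambda)=|\lambda|>1$, so (c) always applies. If $R\ne0$, then only finitely many pairs $(\mu,\lambda)$ have $|p|+|\lambda|<C_m$, and (c) or (d) applies to all the others. ∎

## 2. Homomorphisms from cyclic sequences

Call a cyclic sequence $(g_i)_{i\in\mathbb Z/m}$ in a group $G$ *admissible* if $g_0=1$ and, for all $i$,

$$g_ig_{i+1}=g_{i+1}g_i,\qquad g_i^{\,p}\,(g_{i+1}g_{i-1})^\lambda=1. \tag{1}$$

**Lemma 3.** *If $G$ is generated by the terms of an admissible sequence, then $\Gamma_m$ maps onto $G$.*

*Proof.* Form the wreath product $W=G^{\mathbb Z/m}\rtimes\langle Y\rangle$, where $Y$ has order $m$ and $Y(w_i)_iY^{-1}=(w_{i+1})_i$. Put

$$A=(g_i)_i,\qquad A_\pm=Y^{\pm1}AY^{\mp1}=(g_{i\pm1})_i,\qquad X=A_-A^{-1}.$$

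By (1), $A$ commutes with $A_+$ and $A_-$, and $A^p(A_+A_-)^\lambda=1$.

Define $\rho:\pi_1F\to W$ by $\rho(x)=X$ and $\rho(y)=Y$. We have

$$AXA^{-1}=X,\qquad AYA^{-1}=YA_-A^{-1}=YX,\qquad Y^mX=X.$$

Hence, for all $w\in\pi_1F$,

$$\rho(D_x(w))=A\rho(w)A^{-1},\qquad \rho(D_y^m(w))=\rho(w).$$

It follows that $\rho(h(w))=A^R\rho(w)A^{-R}$. So setting $\rho(\alpha)=A^R$ respects the first two relations of $\Gamma$. It also respects the third, because

$$\rho(\beta)=(YX^{-1}Y^{-1})X=(A_+A^{-1})(A_-A^{-1})=A^{-2}A_+A_-$$

and therefore

$$\rho(\alpha^\mu\beta^\lambda)=A^{R\mu-2\lambda}(A_+A_-)^\lambda=1 .$$

We obtain a homomorphism $\rho:\Gamma\to W$ with $\rho(\Gamma_m)\subset G^{\mathbb Z/m}$. Taking the $0$th coordinate gives a homomorphism $\Gamma_m\to G$ that sends $y^ixy^{-i}$ to $g_{i-1}g_i^{-1}$. Since $g_0=1$, its image contains every $g_i$. ∎

We shall assemble admissible sequences from blocks. For $w\in G$ and $k\ge2$, a *$w$-block of length $k$* is a string $(w_0,\dots,w_{k-1})$ of powers of $w$ such that, with $w_k=1$,

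$$w_0=1,\qquad w_1=w_{k-1}=w,\qquad w_i^{\,p}(w_{i+1}w_{i-1})^\lambda=1\quad(0<i<k).$$

For example, $(1,w)$ is a $w$-block if $w^p=1$, and $(1,w,w)$ is a $w$-block if $w^{p+\lambda}=1$.

Arrange blocks of total length $m$ around a circle. Adjacent terms commute, and the second relation in (1) needs checking only at the initial $1$ of each block. This gives the following rule.

> **Gluing rule.** The resulting sequence is admissible if $(w'w)^\lambda=1$ whenever a $w$-block is followed by a $w'$-block.

In $\Delta(a,b,\lambda)$ this condition holds when $\{w,w'\}=\{u,v\}$, and also when $w'=w^{-1}$.

## 3. Proof of Theorem 2(a)–(c)

In each case we exhibit an admissible sequence containing the generators $u$ and $v$, and apply Lemma 3.

**(a)** In $\Delta(p,p,\lambda)$, take $(1,u,1,v)$. It is admissible by the gluing rule.

**(b)** In $\Delta(p,p+\lambda,\lambda)$ we have the blocks

$$U=(1,u),\quad \bar U=(1,u^{-1}),\quad V=(1,v,v),\quad \bar V=(1,v^{-1},v^{-1}).$$

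Every odd $m\ge5$ other than $7$ can be written as $5+4a+6b$ with $a\ge0$ and $b\in\{0,1\}$. The concatenation

$$U\,(\bar UU)^a\ V\,(\bar VV)^b$$

has length $m$ and is admissible by the gluing rule.

**(c)** In $\langle u,v\mid u^d=v^d=1\rangle$, put $g_1=u$, $g_4=v$, and $g_i=1$ otherwise. Since $m\ge6$, any three cyclically consecutive terms include at most one nontrivial term. So adjacent terms commute, and both $g_i$ and $g_{i+1}g_{i-1}$ lie in $\{1,u,v\}$. As $d$ divides $p$ and $\lambda$, the relations (1) hold. ∎

## 4. Proof of Theorem 2(d)

We shall glue two blocks, of lengths $k$ and $m-k$, for some $k\in\{2,3,4\}$.

**Step 1: polynomials.** Define the Chebyshev polynomials $e_i\in\mathbb Z[z]$ by

$$e_0=0,\qquad e_1=1,\qquad e_{i+1}+e_{i-1}=z\,e_i .$$

For $i\ge1$, $e_i$ is monic of degree $i-1$. For $k\ge2$, put $j=\lfloor k/2\rfloor$ and

$$P_k=e_{j+1}-e_{k-j-1}.$$

This polynomial is monic of degree $j\ge1$.

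The sequences $(e_i)$ and $(e_{k-i})$, for $0\le i\le k$, satisfy the same recurrence. They agree modulo $P_k$ at $i=j$ and $i=j+1$. Running the recurrence in both directions shows that they agree modulo $P_k$ for all $i$. Taking $i=1$ and $i=0$, and applying the recurrence once more, we get

$$e_{k-1}\equiv1,\qquad e_k\equiv0,\qquad e_{k+1}\equiv-1\pmod{P_k}. \tag{2}$$

Consequently:

$$\text{no two of }P_k,\ P_{k+1},\ P_{k+2}\text{ have a common root.} \tag{3}$$

Indeed, by (2), $e_{k+1}$ takes the value $-1$ at the roots of $P_k$, the value $0$ at those of $P_{k+1}$, and the value $1$ at those of $P_{k+2}$.

**Step 2: blocks of every length.** Assume $\gcd(p,\lambda)=1$ and $|\lambda|>1$. For $k\ge2$ and $j=\lfloor k/2\rfloor$, put

$$N_k=\lambda^{j}P_k(-p/\lambda)\in\mathbb Z .$$

*We claim that if $w^{N_k}=1$, then there is a $w$-block of length $k$.*

Since $P_k$ is monic, $N_k\equiv(-p)^j\pmod\lambda$. So $N_k$ is coprime to $\lambda$, and in particular it is nonzero. Choose an integer $c$ with $\lambda c\equiv-p\pmod{N_k}$. Then $\lambda^jP_k(c)\equiv N_k\equiv0\pmod{N_k}$, so $N_k$ divides $P_k(c)$.

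Put $w_i=w^{e_i(c)}$. By (2), $w_0=w_k=1$ and $w_1=w_{k-1}=w$. For $0<i<k$, the recurrence gives

$$w_i^{\,p}(w_{i+1}w_{i-1})^\lambda=w_i^{\,p+\lambda c}=1 .$$

This proves the claim.

Now glue a $u$-block of length $k$ to a $v$-block of length $m-k$. By the gluing rule and Lemma 3,

$$\Gamma_m\ \text{ maps onto }\ \Delta(N_k,N_{m-k},\lambda)\qquad\text{for all } 2\le k\le m-2. \tag{4}$$

**Step 3: choosing $k$.** As $m\ge6$, each of $k=2,3,4$ is allowed in (4). For real $z$, put

$$f(z)=\max_{k=2,3,4}\ \min\bigl\{|P_k(z)|,\ |P_{m-k}(z)|\bigr\}.$$

By (3), $P_k(z)$ vanishes for at most one of the three values of $k$, and so does $P_{m-k}(z)$. At least one value of $k$ remains, so $f(z)>0$.

The function $f(z)/(1+|z|)$ is therefore continuous and positive on $\mathbb R$. Its lower limit as $|z|\to\infty$ is at least $1$, because the polynomials are monic and nonconstant. Hence there is an $\varepsilon>0$, depending only on $m$, such that $f(z)\ge\varepsilon(1+|z|)$ for all real $z$.

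Set $C_m=5/\varepsilon$, and suppose that $|p|+|\lambda|\ge C_m$. Choose $k$ attaining the maximum at $z=-p/\lambda$. Then

$$\min\{|N_k|,|N_{m-k}|\}\ \ge\ |\lambda|\,f(-p/\lambda)\ \ge\ \varepsilon\,(|\lambda|+|p|)\ \ge\ 5 .$$

Since $\frac15+\frac15+\frac12<1$, the triangle group in (4) is hyperbolic. This completes the proof of Theorem 2, and hence of Theorem 1. ∎

**Example.** The first few values are $N_2=-p$, $N_3=-(p+\lambda)$ and $N_4=p^2-2\lambda^2$. Take $m=7$, $R=1$ and $(\mu,\lambda)=(7,3)$, so that $p=1$. With $k=3$, the construction gives the admissible sequence $(1,u,u,1,v,v^{11},v)$ in the hyperbolic triangle group $\Delta(4,17,3)$.

## References

[A] I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. **18** (2013), 1045–1087.

[B1] M. D. Baker, *Covers of Dehn fillings on once-punctured torus bundles*, Proc. Amer. Math. Soc. **105** (1989), 747–754.

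[B2] M. D. Baker, *Covers of Dehn fillings on once-punctured torus bundles II*, Proc. Amer. Math. Soc. **110** (1990), 1099–1108.

[F] R. H. Fox, *On Fenchel's conjecture about F-groups*, Mat. Tidsskr. B (1952), 61–65.

[M1] J. D. Masters, *Virtual homology of surgered torus bundles*, Pacific J. Math. **195** (2000), 205–223; arXiv:math/9812068. Theorem and case numbers refer to the arXiv version.

[M2] J. D. Masters, *Virtually Haken surgeries on once-punctured torus bundles*, arXiv:math/0506443.

[S] J.-P. Serre, *Trees*, Springer, 1980.

[V] E. B. Vinberg, *Groups defined by periodic paired relations*, Sb. Math. **188** (1997), 1269–1278.
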